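\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\cpbar}{\overline{\mathbf{CP}}{}^2}
\renewcommand{\tilde}{\widetilde}

\title{Bounds on Wahl singularities from basic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the rational homology ball $B_{p,q}$ embeds symplectically in a closed symplectic 4-manifold with $K=[\omega]$ and $b^+>1$. Evans and Smith proved that the associated Wahl singularity has length at most $4K^2+7$, and at most $2K^2+1$ when $q=1$. We give a short proof. Given standard theorems on Seiberg--Witten basic classes, it is a computation in the intersection lattice. It also improves the first bound to $4K^2+1$, which is the bound found by Rana and Urz\'ua for algebraic surfaces.
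\end{abstract}

\maketitle

\section{Introduction}

The moduli space of surfaces of general type is compactified by adding stable surfaces \cite{KSB}. Once the characteristic numbers are fixed, the indices of the singularities of these surfaces are bounded \cite{Alexeev}, and one would like to have explicit bounds.

This paper concerns the \emph{Wahl singularities} $\frac{1}{p^2}(pq-1,1)$, where $0<q<p$ are coprime. Such a singularity is resolved by a chain of spheres $C_1,\ldots,C_\ell$, and the integers $b_j=-C_j^2\geq2$ are determined by
\[\frac{p^2}{pq-1}=[b_1,\ldots,b_\ell]=b_1-\frac{1}{b_2-\frac{1}{b_3-\cdots}}.\]
To bound the index $p$, it is enough to bound the \emph{length} $\ell$.

\begin{theo}\label{theo:alg}
Let $W$ be a projective surface with $K_W$ ample and $p_g>0$, having only Du Val and Wahl singularities. Then each of its Wahl singularities has length $\ell\leq 4K_W^2+1$.
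\end{theo}

\begin{rema}
Lee \cite{Lee} obtained a bound of degree four in $K_W^2$ when the resolution of $W$ has general type. Linear bounds were found independently by Evans and Smith \cite{ES} and by Rana and Urz\'ua \cite{RU}, both building on \cite{Rana}. Evans and Smith proved Theorem \ref{theo:alg} with $4K_W^2+7$ on the right. Rana and Urz\'ua treated non-rational surfaces with a single T-singularity, and for a Wahl singularity their bound is $4K_W^2+1$. Their method is extended to several singularities in \cite{FRU}.
\end{rema}

A Wahl singularity has a smoothing whose Milnor fibre is a rational homology ball $B_{p,q}$ \cite{Wahl}. The main theorem of \cite{ES}, which settled a conjecture of Khodorovskiy \cite{Kho}, restricts the symplectic embeddings of these balls. Our purpose is to give a simpler proof of it, in the following slightly stronger form.

\begin{theo}\label{theo:main}
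Suppose that $B_{p,q}$ embeds symplectically in a closed connected symplectic 4-manifold $(X,\omega)$ with $K_X=[\omega]$ and $b^+(X)>1$. Then
\[\ell\leq 4K_X^2+1.\]
If $q=1$, so that $\ell=p-1$, then
\[\ell\leq 2K_X^2+1.\]
\end{theo}

In \cite[Theorem 1.4]{ES} the first bound is $4K_X^2+7$ and the second is the same as here.

\begin{rema}
Theorem \ref{theo:alg} is deduced as in \cite{ES}. Give $W$ an orbifold K\"ahler form in the class $K_W$, and replace a Darboux neighbourhood of each singular point by a suitably scaled Milnor fibre, using $B_{p,q}$ at a Wahl point. The links are rational homology spheres, and on these Milnor fibres both the canonical class and the symplectic class vanish over $\RR$. So the resulting manifold has $K_X=[\omega]$, $K_X^2=K_W^2$ and $b^+(X)=2p_g+1>1$.
\end{rema}

\begin{rema}
The outline of our proof is inherited from earlier work. Khodorovskiy \cite{Kho} replaced the ball by the chain $C=\sum C_j$, and applied theorems of Taubes and of Fintushel and Stern to the resulting manifold. Rana \cite{Rana} counted the intersections of $C$ with the exceptional classes $E$. In both \cite{ES} and \cite{RU} this count reduces the problem to bounding the number of \emph{bad} classes, those with $E\cdot C=1$. Both papers then represent each $E$ by a tree of holomorphic spheres, list the ways in which the tree can overlap the chain, and blow down case by case. In the symplectic setting one must first show that such trees exist and behave as they do on complex surfaces.

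We never represent $E$ by a tree. Instead we expand the spheres $C_j$ in terms of the exceptional classes. Basic classes show that a sphere which is negative on some $E$ has the form $E-E'_1-\cdots-E'_r$. Since $K+C$ is orthogonal to every $C_j$ except the two at the ends, the number $(K+C)\cdot E=E\cdot C-1$ satisfies an additive recursion, and this recursion locates the bad classes. No Gromov limits, choices of almost complex structure or iterated blow-downs are needed; holomorphic curves enter only through the theorem of Taubes.

The description of the bad classes that we reach, and the estimate in Proposition \ref{prop:count}, correspond to the results on ``long diagrams'' in \cite[Section 2]{RU}. What is new is the way they are obtained.
\end{rema}

\begin{rema}
The constant in $4K^2+1$ cannot be lowered, as an example of Rana and Urz\'ua \cite[Section 3]{RU} shows. Take an elliptic K3 surface with a section whose singular fibres are all irreducible and nodal. Blow up the nodes of two fibres, and then blow up twice more along one branch of the first node. The preimage of these fibres and the section consists of a chain $[2,2,6,2,4]$ and two $-1$-curves. Contracting the chain gives a surface with $K_W$ ample, $K_W^2=p_g=1$ and $\ell=5$.
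\end{rema}

\subsection{Structure of the paper}

Section \ref{sct:spheres} quotes the gauge theory we use and determines which spheres can be negative on an exceptional class. Section \ref{sct:basics} recalls the rational blow-up and the arithmetic of Wahl singularities. In Section \ref{sct:topology} the hypothesis $K_X=[\omega]$ is turned into an inequality for each exceptional class. Section \ref{sct:towards} sets up the recursion and the count, Section \ref{sct:bounding} proves the general bound, and Section \ref{sct:special} treats $q=1$.

\section{Spheres and basic classes}\label{sct:spheres}

We use real coefficients throughout, and identify $H_2$ with $H^2$ on a closed oriented 4-manifold.

\subsection{Basic classes}

Let $M$ be a closed connected oriented 4-manifold with $b^+>1$. A class in $H^2(M)$ is \emph{basic} if it is the first Chern class of a spin$^c$ structure with nonzero Seiberg--Witten invariant. The set of basic classes is finite and is preserved by $L\mapsto -L$ \cite{Witten}. We say that $M$ has \emph{simple type} if every basic class has square $2\chi(M)+3\sigma(M)$.

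\begin{theo}[Taubes \cite{Taubes1,Taubes2}; see also \cite{Kotschick}]\label{theo:taubes}
Let $\Omega$ be a symplectic form on $M$ with canonical class $K$. Then $K$ is basic. If $K-2T$ is basic and $T\neq0$, then $T$ is represented by an embedded symplectic surface, each component $F$ of which satisfies $F^2=K\cdot F=g(F)-1$.
\end{theo}

In particular $T^2=K\cdot T$, so $M$ has simple type. A component $F$ of negative square is a symplectic $-1$-sphere. Hence, whenever $K-2T$ is basic,
\begin{align}
[\Omega]\cdot T&\geq0,\label{eq:area}\\
T^2=K\cdot T&\geq 0\quad\text{if $(M,\Omega)$ is minimal.}\label{eq:minimal}
\end{align}
Taking $T=K$ gives $K^2\geq0$ in the minimal case.

\begin{theo}[Fintushel and Stern \cite{FS}]\label{theo:FS}
Suppose that $M$ has simple type.
\begin{enumerate}
\item[(a)] The basic classes of $M\# k\cpbar$ are exactly the classes $B\pm e_1\pm\cdots\pm e_k$, where $B$ is basic on $M$ and $e_1,\ldots,e_k$ are the exceptional classes.
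\item[(b)] Let $\Sigma$ be the class of a smoothly embedded sphere in $M$ with $\Sigma^2\leq-2$. If $L$ is basic and $L\cdot\Sigma>-\Sigma^2-2$, then $L+2\Sigma$ is basic.
\end{enumerate}
\end{theo}

\subsection{Vertical spheres}\label{sct:vertical}

Suppose that $M$ is symplectic. Blowing down a maximal collection of disjoint symplectic $-1$-spheres gives a minimal symplectic manifold $S$ \cite[Theorem 1.1]{McDuff}. Let $\mE=\{e_1,\ldots,e_k\}$ be the set of classes of these spheres. They are orthogonal to each other and to $H^2(S)$, and
\[M\cong S\# k\cpbar,\qquad K=K_S+e_1+\cdots+e_k,\qquad e_i^2=K\cdot e_i=-1.\]

\begin{defi}
A class $\Sigma$ is \emph{vertical} if $\Sigma=E-E'_1-\cdots-E'_r$ for distinct elements $E,E'_1,\ldots,E'_r$ of $\mE$. We call $E$ the \emph{head} of $\Sigma$ and the $E'_i$ its \emph{children}. There are $r=-\Sigma^2-1$ children. The product of $\Sigma$ with its head is $-1$, with each child is $1$, and with any other element of $\mE$ is $0$.
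\end{defi}

On a complex surface, these are the classes of the curves contracted by the map to the minimal model, and the next result is familiar for holomorphic spheres. The last step of its proof produces infinitely many basic classes, a device also used in \cite{FM} and \cite[Corollary 2.2]{ES}.

\begin{prop}\label{prop:spheres}
Let $\Sigma$ be the class of a smoothly embedded sphere in $M$ with $K\cdot\Sigma=-\Sigma^2-2\geq0$. Then:
\begin{enumerate}
\item[(a)] $\sum_{E\in\mE}E\cdot\Sigma\leq K\cdot\Sigma$;
\item[(b)] either $\Sigma$ is vertical, or $E\cdot\Sigma\geq0$ for all $E\in\mE$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\Sigma=A-\sum m_ie_i$, with $A\in H^2(S)$ and $m_i=e_i\cdot\Sigma$. We use Theorem \ref{theo:FS}(a) to pass between basic classes on $M$ and on $S$. By Theorem \ref{theo:FS}(b), if $L$ is basic and $L\cdot\Sigma>K\cdot\Sigma$, then $L+2\Sigma$ is basic.

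Part (a) says that $K_S\cdot A\geq0$. If $K_S\cdot A<0$, we may take $L=-K_S+\sum e_i$. Then $-K_S+2A$ is basic on $S$, and so is $K_S-2A$. Now \eqref{eq:minimal} gives $K_S\cdot A\geq0$, a contradiction.

For (b), suppose that $m_1<0$, say. If $B$ is any basic class on $S$ with $B\cdot A=K_S\cdot A$, we may take $L=B-e_1+\sum_{i>1}e_i$. Thus
\[(B+2A)-(1+2m_1)e_1+\sum_{i>1}(1-2m_i)e_i\]
is basic. This means that $m_1=-1$, that $m_i\in\{0,1\}$ for $i>1$, and that $B+2A$ is basic on $S$. The choice $B=K_S$ is allowed, so it remains to show that $A=0$. Since $K_S+2A$ is basic, \eqref{eq:minimal} gives $A^2=-K_S\cdot A\geq0$, and then (a) forces $A^2=0$. We may therefore take $B=K_S+2A,\ K_S+4A,\ldots$ in turn, and all these classes are basic. By finiteness, $A=0$.
\end{proof}

\section{Basic notions}\label{sct:basics}

\subsection{Definitions}

From now on, $X$ and $B_{p,q}\subset X$ are as in Theorem \ref{theo:main}, and $V$ is the complement of the interior of $B_{p,q}$.

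\medskip\noindent\textbf{The rational blow-up $\tilde X$:}
The Milnor fibre $B_{p,q}$ is a Stein domain whose contact boundary is the link of the Wahl singularity $\CC^2/\Gamma$. We may therefore glue $V$ symplectically to a star-shaped neighbourhood $U$ of the origin in $\CC^2/\Gamma$. The orbifold $\CC^2/\Gamma$ is toric, and its moment image is a wedge. Its minimal resolution is obtained by symplectic cuts which replace the vertex of the wedge by $\ell$ edges. The affine lengths $a=(a_1,\ldots,a_\ell)$ of these edges can be any sufficiently small positive numbers. (See \cite{Symington} for these toric models.) This gives a closed manifold $\tilde X=V\cup\tilde U$ with a family of symplectic forms $\omega_a$, all equal to $\omega$ on $V$. The piece $\tilde U$ retracts onto a chain of symplectic spheres $C_1,\ldots,C_\ell$, in which consecutive spheres meet once, transversely and positively, and
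\[[\omega_a]\cdot C_j=a_j,\qquad C_j^2=-b_j,\qquad K\cdot C_j=b_j-2.\]
Here $K$ is the canonical class of $\tilde X$, which does not depend on $a$. Put $C=\sum_jC_j$.

The classes $C_j$ form a basis of a negative definite subspace $P\subset H^2(\tilde X)$. Passing from $X$ to $\tilde X$ preserves $b^+$, raises $\chi$ by $\ell$ and lowers $\sigma$ by $\ell$. Since $K^2=2\chi+3\sigma$, we have $K^2=K_X^2-\ell$.

\medskip\noindent\textbf{The minimal model $S$:}
Fix one of the forms $\omega_a$; the word \emph{area} will refer to this form. Let $S$, $\mE$ and $k=|\mE|$ be as in Section \ref{sct:vertical}, with $M=\tilde X$. From $0\leq K_S^2=K^2+k$ we get
\begin{equation}\label{eq:k}
\ell\leq K_X^2+k.
\end{equation}

\subsection{Combinatorics of Wahl strings}

The strings $[b_1,\ldots,b_\ell]$ of Wahl singularities are generated from $[4]$ by the two moves which replace $[b_1,\ldots,b_\ell]$ by
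\[[2,b_1,\ldots,b_{\ell-1},b_\ell+1]\qquad\text{or}\qquad[b_1+1,b_2,\ldots,b_\ell,2];\]
see \cite[Proposition 3.11]{KSB}. The following consequences are well known; for (c), compare \cite{Kawamata}.

\begin{lemm}\label{lemm:wahl}
Every Wahl string has the following properties.
\begin{enumerate}
\item[(a)] $\sum_j(b_j-2)=\ell+1$; that is, $K\cdot C=\ell+1$.
\item[(b)] If $\ell\geq2$ then $b_1=2$ or $b_\ell=2$. If $b_1=\cdots=b_s=2$ then $b_\ell\geq s+2$.
\item[(c)] There are $\alpha_1,\ldots,\alpha_\ell\in(0,1)$ with $\alpha_1+\alpha_\ell=1$ and $\alpha_{j-1}+\alpha_{j+1}=b_j\alpha_j$ for $1\leq j\leq\ell$, where $\alpha_0=\alpha_{\ell+1}=1$.
\end{enumerate}
\end{lemm}

\begin{proof}
Part (a) holds for $[4]$, and each move adds one to both sides. For (b), each move puts a $2$ at one end. The string $[4]$ and the outputs of the second move do not begin with $2$. So if a string begins with $s$ twos, its last $s$ moves were of the first kind, and each of them raised the final entry by one. For (c), take $\alpha_1=\frac12$ for $[4]$. Under the first move, replace $(\alpha_1,\ldots,\alpha_\ell)$ by $(1,\alpha_1,\ldots,\alpha_\ell)/(1+\alpha_\ell)$. The second move is symmetric.
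\end{proof}

\section{Topological obstructions}\label{sct:topology}

\subsection{Discrepancies}

Define
\begin{equation}\label{eq:H}
H=K+C-\sum_j\alpha_jC_j.
\end{equation}
Then $H\cdot C_j=b_j\alpha_j-\alpha_{j-1}-\alpha_{j+1}=0$ for every $j$; in other words, the numbers $\alpha_j-1$ are the discrepancies of the singularity.

By the exact sequences of the pairs $(\tilde X,V)$ and $(\tilde X,\tilde U)$, the classes which restrict to zero on $V$ are those in $P$, and every class in $P^\perp$ is represented by a closed form supported in the interior of $V$. Because $K_X=[\omega]$, the classes $[\omega_a]$ and $H$ agree on $V$. So $[\omega_a]-H$ is the element of $P$ whose product with each $C_j$ is $a_j$. In particular,
\begin{equation}\label{eq:limit}
[\omega_a]\to H\quad\text{as }a\to0.
\end{equation}

\subsection{Negative monotonicity}

The next lemma plays the role of ampleness. Its counterpart in \cite[Section 5]{ES} is proved by capping off punctured holomorphic curves. We perturb the symplectic form instead.

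\begin{lemm}\label{lemm:positive}
We have $H\cdot E>0$ for every $E\in\mE$.
\end{lemm}

\begin{proof}
The class $K-2E$ is basic by Theorem \ref{theo:FS}(a). By \eqref{eq:area}, $[\Omega]\cdot E\geq0$ for every symplectic form $\Omega$ on $\tilde X$ which is deformation equivalent to the forms $\omega_a$.

Suppose that $E\in P$, say $E=\sum x_jC_j$. Then $\sum a_jx_j\geq0$ for all small positive $a_1,\ldots,a_\ell$, so every $x_j\geq0$. This gives $K\cdot E\geq0$, which is false.

Hence $E\notin P$, and there is a closed form $\eta$, supported in the interior of $V$, with $[\eta]\cdot E>0$. Scale $\eta$ so that $\omega-t\eta$ is nondegenerate on $V$ for $0\leq t\leq1$. Then the forms $\omega_a-t\eta$ are symplectic for every $a$, so $[\omega_a]\cdot E\geq[\eta]\cdot E$. By \eqref{eq:limit}, $H\cdot E\geq[\eta]\cdot E>0$.
\end{proof}

\section{Towards a bound}\label{sct:towards}

Since $K_X^2=\int_X\omega^2$ is a positive integer, Theorem \ref{theo:main} is trivial for $\ell\leq3$. By Lemma \ref{lemm:wahl}(b), after reversing the chain if necessary, we may assume from now on that
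\[\ell\geq4,\qquad b_1=2,\qquad b_\ell\geq3.\]

We say that $E\in\mE$ \emph{is a head} if it is the head of some vertical $C_j$. By Proposition \ref{prop:spheres}(b), $E\cdot C_j\geq0$ unless $E$ is the head of $C_j$. Two vertical classes with the same head have negative product, so $E$ is the head of at most one $C_j$. All the $C_j$ and all elements of $\mE$ have positive area, so \emph{the head of a vertical $C_j$ has larger area than each of its children}.

\begin{defi}
The \emph{weight} of $E\in\mE$ is the integer
\[w(E)=(K+C)\cdot E=E\cdot C-1.\]
We call $E$ \emph{good} if $w(E)\geq1$ and \emph{bad} if $w(E)=0$.
\end{defi}

By \eqref{eq:H} and Lemma \ref{lemm:positive},
\begin{equation}\label{eq:weight}
w(E)>\sum_j\alpha_j\,E\cdot C_j.
\end{equation}

\begin{lemm}\label{lemm:bad}
Every $E\in\mE$ is good or bad, and every bad class is a head. Moreover, suppose that $C_j$ is vertical.
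\begin{enumerate}
\item[(a)] If $1<j<\ell$, its head is bad if and only if all its $b_j-1$ children are bad.
\item[(b)] If $j\in\{1,\ell\}$, its head is bad if and only if one child has weight $1$ and the other $b_j-2$ children are bad.
\end{enumerate}
In particular, if $j\neq1$ and $C_j$ has a bad head, then $C_j$ has a bad child.
\end{lemm}

\begin{proof}
If $E$ is not a head, \eqref{eq:weight} gives $w(E)>0$. If $E$ is the head of $C_j$, it gives $w(E)>-\alpha_j>-1$. This proves the first sentence.

The product $(K+C)\cdot C_j$ is $0$ for $1<j<\ell$ and $-1$ for $j\in\{1,\ell\}$. So if $C_j=E-\sum E'_i$, then
\[w(E)=\sum_i w(E'_i)-\begin{cases}0&\text{if }1<j<\ell,\\ 1&\text{if }j\in\{1,\ell\}.\end{cases}\]
This gives (a) and (b). The last assertion follows because $b_j\geq2$ and $b_\ell\geq3$.
\end{proof}

\begin{lemm}\label{lemm:count}
If there are exactly $n$ bad classes, then
\[2k\leq\ell+1+n\qquad\text{and}\qquad\ell\leq2K_X^2+1+n.\]
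\end{lemm}

\begin{proof}
Bad classes have $E\cdot C=1$ and good classes have $E\cdot C\geq2$. Summing Proposition \ref{prop:spheres}(a) over the $C_j$ gives
\[2k-n\leq\sum_{E\in\mE}E\cdot C\leq K\cdot C=\ell+1.\]
The second inequality follows from this and \eqref{eq:k}.
\end{proof}

\section{Bounding bad classes}\label{sct:bounding}

Suppose that bad classes exist, and let $E_1$ be one of least area. It is the head of some $C_j$, and this sphere has no bad child. By Lemma \ref{lemm:bad}, $j=1$ and $C_1=E_1-E_0$ for some $E_0\in\mE$ with $w(E_0)=1$.

Extend $E_0,E_1$ to a sequence $E_0,\ldots,E_s$ in $\mE$, as long as possible, such that
\[C_t=E_t-E_{t-1}\qquad(1\leq t\leq s).\]
Then $b_1=\cdots=b_s=2$, so $s<\ell$. The areas of $E_0,\ldots,E_s$ are strictly increasing, and $E_1,\ldots,E_s$ are bad by Lemma \ref{lemm:bad}(a). Since $E_t=E_0+C_1+\cdots+C_t$, for $0\leq t\leq s<j$ we have
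\begin{equation}\label{eq:products}
E_t\cdot C_j=E_0\cdot C_j+\begin{cases}1&\text{if }(t,j)=(s,s+1),\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemm}\label{lemm:E0}
Either $E_0$ is the head of $C_2$, or $E_0\cdot C_\ell=0$.
\end{lemm}

\begin{proof}
Suppose that $E_0$ is the head of $C_j$. The class $E_1$ has larger area than $E_0$, so it does not occur in $C_j$. Thus $C_1\cdot C_j=(E_1-E_0)\cdot C_j=1$, and $j=2$.

If $E_0$ is not a head, then $E_0\cdot C_j\geq0$ for all $j$, and \eqref{eq:weight} gives $1>\alpha_1+\alpha_\ell\,E_0\cdot C_\ell$. Since $\alpha_1+\alpha_\ell=1$, we get $E_0\cdot C_\ell=0$.
\end{proof}

\begin{prop}\label{prop:only}
The only bad classes are $E_1,\ldots,E_s$.
\end{prop}

\begin{proof}
If not, let $E$ have least area among the other bad classes. It is the head of some $C_j$ with $j>s$, and all bad children of $C_j$ are among $E_1,\ldots,E_s$.

Suppose that $E_0$ is a child of $C_j$. As $E_0$ is good, Lemma \ref{lemm:bad} shows that $j=\ell$ and that the other children are bad. So every class other than $E_0$ which occurs in $C_\ell$ has larger area than $E_0$. By Lemma \ref{lemm:E0}, $E_0$ is the head of $C_2$, so every other class which occurs in $C_2$ has smaller area than $E_0$. Therefore $C_2\cdot C_\ell=-E_0^2=1$, which is impossible for $\ell\geq4$.

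Thus $E_0\cdot C_j=0$. By Lemma \ref{lemm:bad}, $C_j$ has a bad child. By \eqref{eq:products}, it follows that $j=s+1$ and that $E_s$ is the only bad child. If $j<\ell$, then $C_{s+1}=E-E_s$ by Lemma \ref{lemm:bad}(a), contrary to the maximality of $s$. If $j=\ell$, then $b_\ell=3$ by Lemma \ref{lemm:bad}(b). The string is then $[2,\ldots,2,3]$, contrary to Lemma \ref{lemm:wahl}(a).
\end{proof}

\begin{prop}\label{prop:count}
We have $2s\leq\ell-1$.
\end{prop}

\begin{proof}
Since $\ell\geq4$, we may assume that $s\geq2$. The head of $C_2$ is then $E_2$, so $E_0\cdot C_\ell=0$ by Lemma \ref{lemm:E0}. Put
\[\Sigma=C_{s+1}+\cdots+C_{\ell-1}=C-(E_s-E_0)-C_\ell.\]
From $E_0\cdot C=2$ we get $E_0\cdot\Sigma=1$, so the sum is not empty. By \eqref{eq:products},
\[E_0\cdot\Sigma=\cdots=E_{s-1}\cdot\Sigma=1,\qquad E_s\cdot\Sigma=2.\]
Smoothing the intersection points of $C_{s+1},\ldots,C_{\ell-1}$ represents $\Sigma$ by an embedded sphere, and $K\cdot\Sigma=\sum_{s<j<\ell}(b_j-2)=-\Sigma^2-2$. So Proposition \ref{prop:spheres} applies. As $E_s\cdot\Sigma=2$, the class $\Sigma$ is not vertical. Hence it is nonnegative on all of $\mE$, and
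\[K\cdot\Sigma\geq\sum_{t=0}^sE_t\cdot\Sigma=s+2.\]
Also $K\cdot C_\ell\geq s$ by Lemma \ref{lemm:wahl}(b). Therefore
\[\ell+1=K\cdot C=K\cdot\Sigma+K\cdot C_\ell\geq2s+2.\qedhere\]
\end{proof}

\begin{theo}
The length satisfies $\ell\leq4K_X^2+1$.
\end{theo}

\begin{proof}
By Propositions \ref{prop:only} and \ref{prop:count}, there are at most $\frac12(\ell-1)$ bad classes. Lemma \ref{lemm:count} then gives $\ell\leq2K_X^2+1+\frac12(\ell-1)$.
\end{proof}

\section{Special case}\label{sct:special}

When $q=1$, the string is $[2,\ldots,2,\ell+3]$ in our ordering. The following result completes the proof of Theorem \ref{theo:main}.

\begin{theo}
If $q=1$, then $\ell\leq2K_X^2+1$.
\end{theo}

\begin{proof}
By Lemma \ref{lemm:count}, it suffices to show that the number $n$ of bad classes is zero. Suppose not. Then $C_1$ is vertical, as in Section \ref{sct:bounding}.

If $j<\ell$, then $K\cdot C_j=0$. If such a $C_j$ is not vertical, Proposition \ref{prop:spheres} shows that it is orthogonal to $\mE$, and hence to every vertical class. Since $C_{j-1}\cdot C_j=1$, it follows by induction that $C_1,\ldots,C_{\ell-1}$ are all vertical.

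These $\ell-1$ classes are linearly independent, and they lie in the hyperplane orthogonal to $K$ in the $k$-dimensional span of $\mE$. So $k\geq\ell$, and Lemma \ref{lemm:count} gives $n\geq\ell-1$. This contradicts $n\leq\frac12(\ell-1)$.
\end{proof}

\end{document}
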